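\documentclass[peerreview]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof That $2N-1$ Sequences Suffice for Synchronous CDMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sundaresan and Padakandla showed that a symbol-synchronous CDMA system
with processing gain $N$ and $L$ oversized users needs no more than
$2N-L-1$ distinct sequences, whether one maximizes the sum rate under
power constraints or minimizes the sum power under rate constraints.
Their proof solves an inverse eigenvalue problem and then verifies one
algorithm for each objective. We replace it with a single short
induction that covers both objectives. Two users are traded for one,
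and a plane rotation recovers them. The trade either adds no sequence,
or adds one dimension and at most two sequences. No eigenvalues or
interlacing conditions are needed. Optimality follows from Hadamard's
inequality and convexity, and the same argument shows that $2N-L-1$
cannot be lowered for any $L$.
\end{abstract}

\section{Introduction}

Consider $K$ users who share a symbol-synchronous code-division
multiple access (CDMA) channel with $N \le K$ chips per symbol. The
receiver observes
\[
  Y=\sum_{k=1}^K s_kX_k+Z .
\]
Here $s_k\in\mathbb{R}^N$ is the unit-norm sequence of user $k$, the
real symbol $X_k$ satisfies $E[X_k^2]\le Np_k$, and $Z$ is a standard
Gaussian vector. User $k$ communicates at $r_k$ nats/chip. Write
$p_{tot}=\sum_k p_k$ and $r_{tot}=\sum_k r_k$. There are two standard
design problems.
\begin{itemize}
\item {\bf Problem I}: The powers are given. Choose sequences and rates
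that maximize $r_{tot}$.
\item {\bf Problem II}: The rates are given. Choose sequences and powers
that minimize $p_{tot}$.
\end{itemize}
Viswanath and Anantharam \cite{VA} solved the first, and Guess
\cite{Guess} the second. In both solutions, each {\em oversized} user
has a dimension to itself, and the other users together spread their
energy evenly over the remaining dimensions.

Sundaresan and Padakandla \cite{SP} proved that, with $L$ oversized
users, both optima can be reached with at most $2N-L-1$ distinct
sequences, however large $K$ is. They also proved that this is best
possible for $L=0$. They first establish a converse to Weyl's
interlacing theorem, using characteristic polynomials and Lagrange
interpolation. They then prescribe, separately for each problem, the
spectrum of the received covariance after every user is added, and
check that consecutive spectra interlace. A further proposition on
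eigenvectors is used to count the sequences. Their later papers
\cite{PS07}, \cite{PS09} reduce one problem to the other and treat
colored noise.

In this paper, all of those steps are replaced by
Proposition~\ref{prop:main}. Its proof rests on one observation.
Rotating the signals of users 1 and 2 into each other leaves their
joint covariance unchanged. It therefore preserves their total power,
their total rate, and the interference that they cause to everyone
else. The angle is free, and can be used to give user 1 either a
prescribed power or a prescribed rate.

Prescribing one norm at a time by plane rotations is a classical idea,
familiar from proofs of the Schur--Horn theorem \cite{Horn}, \cite{CL};
see also the rank-one decompositions of Kornelson and Larson \cite{KL}.
Our step is close to one of Bownik and Jasper
\cite[proof of Theorem~2.1]{BJ}, who split off a rank-one block and
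finish with a rotation. Tropp, Dhillon, and Heath \cite{TDH} rotate
sequences to solve Problem~I. Jiang, Hager, and Li \cite{JHL} use
rotations to prescribe the diagonal of a triangular factor, which is
the matrix problem behind Problem~II. Compound users, and the division
of a user between two dimensions, both occur in \cite{SP}. Our
contribution is to arrange these ideas into one induction that serves
both problems and carries the count $2N-1$ with it. No theorem from the
works just cited is used in the proofs.

Section~\ref{sec:prelim} puts the two problems in a common notation.
Section~\ref{sec:reduction} contains the induction.
Section~\ref{sec:assign} converts it into an allocation and proves
optimality, including the oversized case, for which \cite{SP} relies on
\cite{VA} and \cite{Guess}. Section~\ref{sec:number} gives the bounds on
the number of sequences, and Section~\ref{sec:conclusion} concludes.

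\section{Preliminaries and Problem Statements}
\label{sec:prelim}

Let $S=[s_1\ \cdots\ s_K]$ and $c_k=\sqrt{Np_k}\,s_k$. For a set $J$ of
users, put $B_J=\sum_{k\in J}c_kc_k^t$. We write $B_k$ for
$B_{\{1,\dots,k\}}$, with $B_0=0$, and $|\cdot|$ for the determinant.
The capacity region $C(S,p)$ \cite{Verdu} consists of the
$r\in\mathbb{R}_+^K$ with
\begin{equation}
\label{eq:region}
  2N\sum_{k\in J}r_k\le\log|I+B_J| \quad\text{for all } J .
\end{equation}
An allocation $(S,p,r)$ is {\em feasible} if $r\in C(S,p)$. The
successive decoding rates, or {\em vertex},
\begin{equation}
\label{eq:vertex}
  2Nr_k=\log|I+B_k|-\log|I+B_{k-1}|
\end{equation}
are always feasible. Indeed, the right side equals
$\log(1+c_k^t(I+B_{k-1})^{-1}c_k)$. It is nonnegative, and can only
grow when the users outside $J$ are deleted from $B_{k-1}$. Summing the
resulting bounds over $k\in J$ telescopes to (\ref{eq:region}).

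Define the {\em size} $x_k$ of user $k$, a function $F$ on positive
semidefinite matrices, and an increasing bijection $f$ of $[0,\infty)$
as follows.
\[
\begin{array}{l|ccc}
 & x_k & F(B) & f(t)\\ \hline
\text{Problem I} & Np_k & \tr B & t\\
\text{Problem II} & 2Nr_k & \log|I+B| & \log(1+t)
\end{array}
\]
In both problems,
\begin{equation}
\label{eq:F}
  F(cc^t)=f(\|c\|^2),\qquad F(B\oplus B')=F(B)+F(B'),
\end{equation}
where $\oplus$ denotes a block diagonal sum. We assume $x_k>0$, since a
user of size zero can be given zero power, zero rate, and any sequence
already in use.

Number the users so that $x_1\ge\cdots\ge x_K$. Let $L$ be the least
integer $l\ge0$ with
\begin{equation}
\label{eq:L}
  (N-l)\,x_{l+1}\le\sum_{k>l}x_k .
\end{equation}
Since $l=N-1$ qualifies, $L\le N-1$. Users $1,\dots,L$ are the
{\em oversized} users. Put
\[
  \tau=\frac{1}{N-L}\sum_{k>L}x_k,\qquad
  \mu=(x_1,\dots,x_L,\underbrace{\tau,\dots,\tau}_{N-L}).
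\]
By (\ref{eq:L}), $x_k\le\tau$ for $k>L$. If $L\ge1$, the failure of
(\ref{eq:L}) at $l=L-1$ gives $x_L>\tau$. Thus $\mu$ is nonincreasing.
The optimal values of Problems I and II will be seen to be,
respectively,
\[
  r^*=\frac1{2N}\sum_{i=1}^N\log(1+\mu_i),\qquad
  p^*=\frac1N\sum_{i=1}^N(e^{\mu_i}-1).
\]
For $L=0$ these are the familiar $\frac12\log(1+p_{tot})$ and
$\exp\{2r_{tot}\}-1$.

\section{Trading Two Users for One}
\label{sec:reduction}

In this section $N,K\ge1$ are arbitrary, and the sizes may come in any
order.

\begin{proposition}
\label{prop:main}
Let $x_1,\dots,x_K\in(0,\tau]$ have sum $N\tau$, and let
$\beta=f^{-1}(\tau)$. There are vectors $c_1,\dots,c_K\in\mathbb{R}^N$,
lying on at most $2N-1$ lines through the origin, such that
$B_K=\beta I_N$ and
\begin{equation}
\label{eq:chain}
  F(B_k)=x_1+\cdots+x_k,\qquad 1\le k\le K .
\end{equation}
\end{proposition}

\begin{IEEEproof}
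We use induction on $K$. If $K=1$, then $N=1$, and we take
$c_1=\sqrt\beta$. Otherwise write
\[
  x_1+x_2=z+\delta\tau,\qquad 0<z\le\tau,\quad \delta\in\{0,1\}.
\]
The $K-1$ sizes $z,x_3,\dots,x_K$ have sum $(N-\delta)\tau$. Induction
gives vectors $v,c_3,\dots,c_K$ for them in $\mathbb{R}^{N-\delta}$,
which we regard as the first $N-\delta$ coordinates of $\mathbb{R}^N$.
Let $w=(0,\dots,0,\delta\sqrt\beta)^t$, so that $w\perp v$, and set
\[
  c_1=v\cos\theta+w\sin\theta,\qquad c_2=-v\sin\theta+w\cos\theta .
\]
As $\theta$ goes from $0$ to $\pi/2$, the value $f(\|c_1\|^2)$ moves
continuously from $z$ to $\delta\tau$. Now $x_1$ lies between these two
numbers: if $\delta=0$ then $0<x_1<z$, and if $\delta=1$ then
$z=x_1+x_2-\tau\le x_1\le\tau$. So we can choose $\theta$ to satisfy
(\ref{eq:chain}) for $k=1$.

For every $\theta$ we have $c_1c_1^t+c_2c_2^t=vv^t+ww^t$. Hence, for
$k\ge2$,
\[
  B_k=\bigl(vv^t+c_3c_3^t+\cdots+c_kc_k^t\bigr)+ww^t .
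\]
The two terms act on disjoint sets of coordinates. By (\ref{eq:F}) and
the induction hypothesis, $F(B_k)=(z+x_3+\cdots+x_k)+\delta\tau$, which
is (\ref{eq:chain}), and $B_K=\beta I_N$.

Finally, if $\delta=0$, then $c_1$ and $c_2$ are multiples of $v$, and
no line is added. If $\delta=1$, at most two lines are added to at most
$2(N-1)-1$.
\end{IEEEproof}

\section{Sequence Assignments}
\label{sec:assign}

\subsection{One assignment for both problems}
\label{sec:construction}

For $k\le L$, let $c_k$ be the $k$th standard basis vector multiplied by
$\sqrt{f^{-1}(x_k)}$. For the other users, apply
Proposition~\ref{prop:main} in the last $N-L$ coordinates. By
(\ref{eq:F}), identity (\ref{eq:chain}) holds for the whole system, and
\begin{equation}
\label{eq:final}
  B_K=\diag\{f^{-1}(\mu_1),\dots,f^{-1}(\mu_N)\}.
\end{equation}
No $c_k$ is zero, because $F(B_k)>F(B_{k-1})$. Choose one unit vector on
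each line in use, and let $s_k$ be the one on the line of $c_k$. The
choice of sign does not affect $c_kc_k^t$. Give user $k$ the power
$\|c_k\|^2/N$ and the vertex rate (\ref{eq:vertex}). This allocation is
feasible.
\begin{itemize}
\item In Problem I, (\ref{eq:chain}) says that the powers are the
prescribed ones. By (\ref{eq:final}),
$r_{tot}=\frac1{2N}\log|I+B_K|=r^*$.
\item In Problem II, (\ref{eq:chain}) says that the rates are the
prescribed ones. By (\ref{eq:final}), $p_{tot}=\frac1N\tr B_K=p^*$.
\end{itemize}

\begin{example}
In Problem II, take $N=2$ and three users of size $\log4$. Then $L=0$,
$\tau=\log8$, and $\beta=7$. The first two users are traded for one of
size $z=\log2$. The resulting one-dimensional problem is solved by
$v=(1,0)^t$ and $c_3=(\sqrt6,0)^t$. With $w=(0,\sqrt7)^t$ and
$\sin^2\theta=1/3$ we get
\[
  c_1=\tfrac1{\sqrt3}(\sqrt2,\sqrt7)^t,\qquad
  c_2=\tfrac1{\sqrt3}(-1,\sqrt{14})^t .
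\]
The determinants $|I+B_k|$ are $4,16,64$, as required, and $B_3=7I$.
\end{example}

\subsection{Optimality}

When $L=0$, the values $r^*$ and $p^*$ cannot be improved, because
(\ref{eq:region}) and the arithmetic--geometric mean inequality give
\[
  \exp\{2r_{tot}\}\le|I+B_K|^{1/N}\le\tfrac1N\tr(I+B_K)=1+p_{tot}.
\]
For general $L$, the optimal values are due to \cite{VA} and
\cite{Guess}. We include a proof, which also supplies the equality
condition used in Section~\ref{sec:necessary}. It uses Hadamard's
inequality \cite[Section~7.8]{HJ}: the determinant of a positive
definite matrix is at most the product of its diagonal entries.

Take any feasible allocation. Call an orthonormal basis $e_1,\dots,e_N$
{\em adapted} if $s_k\in\spn(e_1,\dots,e_k)$ for $k\le L$. The
Gram--Schmidt process provides one. Put
\[
  y_i=f(e_i^tB_Ke_i).
\]
If the sequences of the users in $J$ lie in $\spn(e_1,\dots,e_j)$, then
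\begin{equation}
\label{eq:load}
  \sum_{k\in J}x_k\le F(B_J)\le\sum_{i\le j}f(e_i^tB_Je_i)
  \le\sum_{i\le j}y_i .
\end{equation}
In Problem I the first two steps are equalities. In Problem II they are
(\ref{eq:region}) and Hadamard's inequality. The last step holds
because $B_K-B_J$ is positive semidefinite.

\begin{proposition}
\label{prop:bound}
Every feasible allocation has $r_{tot}\le r^*$ in Problem I, and
$p_{tot}\ge p^*$ in Problem II. If equality holds, then $y=\mu$ in
every adapted basis.
\end{proposition}

\begin{IEEEproof}
Let $D_j=\sum_{i\le j}(y_i-\mu_i)$. Taking $J=\{1,\dots,j\}$ in
(\ref{eq:load}) gives $D_j\ge0$ for $j\le L$. Taking all users gives
$D_N\ge0$, and in Problem I, $D_N=0$.

In Problem I let $g(t)=-\log(1+t)$. Then $-2Nr_{tot}\ge\sum_ig(y_i)$,
by (\ref{eq:region}) and Hadamard's inequality. In Problem II let
$g(t)=e^t-1$. Then $Np_{tot}=\sum_ig(y_i)$. In both cases $g$ is
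strictly convex and $g'(\tau)D_N\ge0$. The usual summation by parts
from the theory of majorization now gives
\begin{align*}
  \sum_{i=1}^N\bigl(g(y_i)-g(\mu_i)\bigr)
  &\ge\sum_{i=1}^N g'(\mu_i)(y_i-\mu_i)\\
  &=\sum_{j=1}^L\bigl(g'(\mu_j)-g'(\mu_{j+1})\bigr)D_j+g'(\tau)D_N
  \ \ge\ 0,
\end{align*}
since $\mu$ is nonincreasing and is constant from index $L+1$ on. The
first inequality is strict unless $y=\mu$. As $\sum_ig(\mu_i)$ equals
$-2Nr^*$ in Problem I and $Np^*$ in Problem II, both claims follow.
\end{IEEEproof}

\section{Number of Sequences}
\label{sec:number}

\subsection{$2N-L-1$ sequences suffice}

\begin{thm}[Sundaresan and Padakandla \cite{SP}]
\label{thm:suffice}
Each of Problems I and II has an optimal allocation with at most
$2N-L-1$ distinct sequences, where $L$ is the number of oversized
users. In particular, $2N-1$ sequences always suffice.
\end{thm}

\begin{IEEEproof}
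The allocation of Section~\ref{sec:construction} is optimal by
Proposition~\ref{prop:bound}. It uses $L$ sequences for the oversized
users and, by Proposition~\ref{prop:main}, at most $2(N-L)-1$ for the
others.
\end{IEEEproof}

\subsection{$2N-L-1$ sequences can be necessary}
\label{sec:necessary}

The case $L=0$ of the next theorem is the converse in \cite{SP}, and in
that case our example is theirs.

\begin{thm}
\label{thm:necessary}
Let $0\le L\le N-1$. Each of Problems I and II has an instance with $L$
oversized users in which every feasible allocation with fewer than
$2N-L-1$ distinct sequences is strictly suboptimal.
\end{thm}

\begin{IEEEproof}
Take $L$ users of size $2$ and $2(N-L)-1$ users of size $1$, so that
$K=2N-L-1$. For $l\le L$, the right side of (\ref{eq:L}) is $2(N-l)-1$.
So (\ref{eq:L}) fails for $l<L$ and holds for $l=L$. Thus exactly $L$
users are oversized, and $\tau=2-1/(N-L)<2$.

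Suppose that a feasible allocation has $s_a=s_b$ with $a<b$, and let
$j=\min\{a,L+1\}$. Choose an adapted basis with
$s_a\in\spn(e_1,\dots,e_j)$. Then (\ref{eq:load}), applied to
$J=\{1,\dots,j-1,a,b\}$, gives
\[
  \sum_{i\le j}y_i\ \ge\ \sum_{i<j}\mu_i+x_a+x_b\ >\ \sum_{i\le j}\mu_i .
\]
The last step holds because $\mu_j=x_a$ if $a\le L$, while
$\mu_j=\tau<2=x_a+x_b$ if $a>L$. Hence $y\ne\mu$, and the allocation is
not optimal by Proposition~\ref{prop:bound}.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conclusion}

The number $2N-1$ arises in the induction as one sequence for the first
dimension and two for each further dimension. The induction knows
nothing about power or rate beyond (\ref{eq:F}), which is why it has to
be carried out only once.

The proof is also an algorithm. A forward pass over the non-oversized
users, in any order, computes the numbers $z$ and $\delta$. A backward
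pass performs the rotations, with
\[
  \sin^2\theta=\frac{f^{-1}(x_1)-\|v\|^2}{\|w\|^2-\|v\|^2}
\]
at each step. If the denominator vanishes, any angle will do. Each
rotation costs $O(N)$ operations, so the total is $O(KN)$, as in
\cite{SP} and \cite{TDH}.

\begin{thebibliography}{99}

\bibitem{VA}
P.~Viswanath and V.~Anantharam, ``Optimal sequences and sum capacity of
synchronous CDMA systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~45,
no.~6, pp.~1984--1991, 1999.

\bibitem{Guess}
T.~Guess, ``CDMA with power control and sequence design: The capacity
region with and without multidimensional signaling,'' \emph{IEEE Trans.
Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{SP}
R.~Sundaresan and A.~Padakandla, ``The size of optimal sequence sets for
synchronous CDMA systems,'' arXiv:cs/0606015, 2006.

\bibitem{PS07}
A.~Padakandla and R.~Sundaresan, ``On the duality between rate and power
optimizations,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Nice,
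France, 2007.

\bibitem{PS09}
A.~Padakandla and R.~Sundaresan, ``Power minimization for CDMA under
colored noise,'' \emph{IEEE Trans. Commun.}, vol.~57, no.~10,
pp.~3103--3112, 2009.

\bibitem{Horn}
A.~Horn, ``Doubly stochastic matrices and the diagonal of a rotation
matrix,'' \emph{Amer. J. Math.}, vol.~76, pp.~620--630, 1954.

\bibitem{CL}
N.~N. Chan and K.-H. Li, ``Diagonal elements and eigenvalues of a real
symmetric matrix,'' \emph{J. Math. Anal. Appl.}, vol.~91, pp.~562--566,
1983.

\bibitem{KL}
K.~Kornelson and D.~Larson, ``Rank-one decomposition of operators and
construction of frames,'' in \emph{Wavelets, Frames and Operator
Theory}, Contemp. Math., vol.~345, 2004, pp.~203--214.

\bibitem{BJ}
M.~Bownik and J.~Jasper, ``Constructive proof of the Carpenter's
Theorem,'' arXiv:1302.6632, 2013.

\bibitem{TDH}
J.~A. Tropp, I.~S. Dhillon, and R.~W. Heath, Jr., ``Finite-step
algorithms for constructing optimal CDMA signature sequences,''
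\emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp.~2916--2921, 2004.

\bibitem{JHL}
Y.~Jiang, W.~W. Hager, and J.~Li, ``The generalized triangular
decomposition,'' \emph{Math. Comp.}, vol.~77, no.~262, pp.~1037--1056,
2008.

\bibitem{Verdu}
S.~Verd\'u, ``Capacity region of Gaussian CDMA channels: The
symbol-synchronous case,'' in \emph{Proc. 24th Allerton Conf. Commun.,
Control, Comput.}, 1986.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}. Cambridge, U.K.:
Cambridge Univ. Press, 1985.

\end{thebibliography}

\end{document}
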